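\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Maximum order of graphs with given\\ partition dimension and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph of partition dimension $k$ and diameter $d\ge 2$ has at most $(d+1)^{k-1}$ vertices, and that this bound is attained if and only if $k\le d+1$. For all larger $k$ we show that the maximum order is $\bigl(k+\Theta(\sqrt{kd})\bigr)d^{k-2}$.
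\end{abstract}

\section{Introduction}

The vertices of a graph can be told apart by the landmarks they are adjacent to, as in the theory of identifying codes, or by their distances from the landmarks, as in the theory of resolving sets; see the surveys \cite{BC,KY}. In the second setting, a basic extremal question is how many vertices a given number of landmarks can distinguish when the diameter is bounded. We study this question when the landmarks are the classes of a partition.

All graphs below are finite and connected, and $[k]=\{1,\ldots,k\}$. A set $W$ of vertices is a \textit{resolving set} of $G$ if every vertex is determined by its distances from the elements of $W$. The least size of such a set is the \textit{metric dimension} $\mu(G)$. Given a partition $\mathbf S=\{S_1,\ldots,S_k\}$ of $V(G)$ into nonempty classes, the \textit{representation} of a vertex $v$ is
$$r(v)=(r_1(v),\ldots,r_k(v)),\qquad r_j(v)=\dist(v,S_j).$$
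Following Chartrand, Salehi and Zhang \cite{CSZ}, we call $\mathbf S$ a \textit{resolving partition} if no two vertices have the same representation. The \textit{partition dimension} $\pd(G)$ is the least number of classes in a resolving partition. The two parameters are related as follows.

\begin{claim}\cite{CSZ}\label{compare} Every graph $G$ satisfies $\pd(G)\le\mu(G)+1$.
\end{claim}

For the metric dimension, the extremal question was settled by Hernando, Mora, Pelayo, Seara and Wood.

\begin{theorem}\cite{HMPSW}\label{metric} The maximum order of a graph of diameter $d\ge2$ and metric dimension $\beta\ge 1$ is
$$\left(\left\lfloor\frac{2d}{3}\right\rfloor+1\right)^{\beta}+\beta\sum_{i=1}^{\lceil d/3\rceil}(2i-1)^{\beta-1}.$$
\end{theorem}

Let $N(k,d)$ denote the maximum order of a graph of partition dimension at most $k$ and diameter at most $d$. For $k,d\ge2$, requiring equality in both conditions does not change the maximum (Claim \ref{monotone}). Chappell, Gimbel and Hartman solved the case of diameter two.

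\begin{theorem}\cite{CGH}\label{two} For $k\ge2$ we have $N(k,2)=k2^{k-2}+\frac k2\binom{k-1}{\lfloor k/2\rfloor}$.
\end{theorem}

They left larger diameters open, pointing out that these seem to be harder. Their question was one of the motivations of Bl\'azsik and Nagy \cite{BN} for studying the partition dimension of the incidence graphs of projective planes, which have diameter three.

\begin{problem}\cite{CGH} Determine $N(k,d)$ for $d\ge3$.
\end{problem}

A representation has exactly one zero entry, so $N(k,d)\le kd^{k-1}$. Claim \ref{compare} and Theorem \ref{metric} give a lower bound. We are not aware of better general estimates, and for fixed $k$ and large $d$ these two differ by a factor of about $k(3/2)^{k-1}$. We prove the following.

\begin{theorem}\label{exact} For all $k,d\ge2$ we have
$$N(k,d)\le(d+1)^{k-1},$$
with equality if and only if $k\le d+1$.
\end{theorem}

\begin{theorem}\label{asym} There is an absolute constant $C$ such that for all $d\ge2$ and $k\ge d+1$,
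$$\Bigl(k+\tfrac19\sqrt{kd}\Bigr)d^{k-2}\le N(k,d)\le\Bigl(k+C\sqrt{kd}\Bigr)d^{k-2}.$$
\end{theorem}

In particular, $N(k,d)$ is within an absolute constant factor of $(k+d)d^{k-2}$ for all $k,d\ge2$. Moreover, $N(k,d)=(1+o(1))kd^{k-2}$ whenever $k/d\to\infty$, and so for every fixed diameter. We do not obtain the exact value when $k>d+1\ge4$.

The case of equality in Theorem \ref{exact} is rigid.

\begin{theorem}\label{structure} Let $k,d\ge2$. Suppose that a graph of diameter at most $d$ has $(d+1)^{k-1}$ vertices and a resolving partition with $k$ classes. Then there are positive integers $m_1,\ldots,m_k$ with sum $d+1$ such that the representations of the vertices are precisely the vectors $r\in\{0,\ldots,d\}^k$ which have exactly one zero entry and satisfy
$$\sum_{j:\,r_j\le t}m_j\ge t+1\qquad\mbox{for all } t\in[d].$$
Every choice of such integers occurs.
\end{theorem}

We also obtain the exact answer to the inverse question in the corresponding range.

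\begin{corollary}\label{inverse} Let $d\ge2$ and $2\le n\le(d+1)^d$. The least partition dimension of a graph of order $n$ and diameter at most $d$ is $1+\lceil\log_{d+1}n\rceil$.
\end{corollary}

Section 2 contains the upper bounds. They come from placing the classes at random on a circle, in the spirit of Katona's circle method \cite{Katona} and of Pollak's count of parking functions \cite{FR}. Section 3 gives the constructions. As in \cite{HMPSW}, their vertices are integer vectors, joined when they differ by at most one in each coordinate. Our vectors are weighted variants of parking functions, and we count them by the cycle lemma \cite{DM,Takacs}. Theorem \ref{structure} is proved in Section 4, and Section 5 lists some open problems.

\section{Upper bound}

Throughout, $k,d\ge2$. We first check that an extremal graph has partition dimension exactly $k$ and diameter exactly $d$.

\begin{claim}\label{monotone} $N(k,d)>N(k-1,d)$ and $N(k,d)>N(k,d-1)$.
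\end{claim}

\begin{proof}
In both cases we start from an extremal graph for the smaller parameters, with a smallest resolving partition, and add one vertex.

For the first inequality, join the new vertex to an arbitrary vertex and to all of its neighbours, and let it form a new class. The old distances do not change, the diameter is still at most $d$, and the new partition is resolving.

For the second, the graph has at least two vertices, hence at least two classes. Choose a vertex $v$ whose representation has the largest sum of entries. Attach a leaf to $v$ and put it into the class of $v$. The old representations do not change, and that of the leaf has a larger sum than any of them. The diameter grows by at most one.
\end{proof}

\begin{nota}\normalfont
Fix a graph $G$ of diameter at most $d$ with a resolving partition $\{S_1,\ldots,S_k\}$. For $A\subseteq[k]$ put $\bar A=[k]\setminus A$ and $S_A=\bigcup_{j\in A}S_j$. If both $A$ and $\bar A$ are nonempty, the \textit{depth} of $A$ is
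$$a(A)=\max_{v\in S_A}\dist(v,S_{\bar A})=\max_{v\in S_A}\ \min_{j\in\bar A}r_j(v).$$
This is an integer between $1$ and $d$.
\end{nota}

\begin{lemma}\label{depth} $a(A)+a(\bar A)\le d+1$.
\end{lemma}

\begin{proof}
Let $v\in S_A$ and $v'\in S_{\bar A}$. A shortest path from $v$ to $v'$ has consecutive vertices $w\in S_A$ and $w'\in S_{\bar A}$, in this order. Hence
$$\dist(v,S_{\bar A})+\dist(v',S_A)\le\dist(v,w')+\dist(w,v')=\dist(v,v')+1\le d+1.\qedhere$$
\end{proof}

\begin{nota}\label{circle}\normalfont
Choose points $x_1,\ldots,x_k$ independently and uniformly on a circle of length $d+1$. Let $x_{ij}\in[0,d+1)$ be the length of the positively oriented arc from $x_i$ to $x_j$. We discard the null event that $x_{ij}$ is an integer for some $i\ne j$. The \textit{view} from $x_i$ is the vector
$$\rho^i=(\lceil x_{i1}\rceil,\ldots,\lceil x_{ik}\rceil).$$
If the only zero entry of $r\in\{0,\ldots,d\}^k$ is the $i$th one, let $E_r$ be the event that $\rho^i=r$. Given $x_i$, this event confines each of the other points to an arc of length one. Thus
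\begin{equation}\label{prob}
\PP(E_r)=(d+1)^{-(k-1)}.
\end{equation}
\end{nota}

\begin{lemma}\label{disjoint} The events $E_{r(v)}$, $v\in V(G)$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that the events of two distinct vertices $v\in S_i$ and $v'\in S_{i'}$ both occur. If $i=i'$, then $r(v)=\rho^i=r(v')$, which is impossible. So $i\ne i'$. Put
$$A=\{j:\ x_{ij}<x_{ii'}\},$$
so that $i\in A$ and $i'\in\bar A$. If we walk around the circle from $x_i$, the first point with index in $\bar A$ is $x_{i'}$. If we start from $x_{i'}$, the first point with index in $A$ is $x_i$. Therefore
$$a(A)\ge\min_{j\in\bar A}r_j(v)=\lceil x_{ii'}\rceil,\qquad
a(\bar A)\ge\min_{j\in A}r_j(v')=\lceil x_{i'i}\rceil.$$
The numbers $x_{ii'}$ and $x_{i'i}$ are not integers and their sum is $d+1$, so their ceilings add up to $d+2$. This contradicts Lemma \ref{depth}.
\end{proof}

By \eqref{prob} and Lemma \ref{disjoint}, $|V(G)|\le(d+1)^{k-1}$. This is the inequality of Theorem \ref{exact}.

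\medskip

When $k$ is much larger than $d$, a circle of length $d+1$ is wasteful. We use a discrete circle of length $d$ instead.

\begin{nota}\label{shift}\normalfont
For $u\in\{0,\ldots,d\}^k$ and an integer $t\ge1$, put
$$A_t(u)=\{j:\ u_j\le t\},\qquad s_t(u)=|A_t(u)|.$$
Let $F\subseteq[d]^k$ be the set of vectors obtained from the representations by changing the zero entry to $1$. This change does not affect the sets $A_t$. For $\ell\in[d]$ let
$$F_\ell=\{u\in[d]^k:\ \mbox{some $u'\in F$ has $A_t(u')=A_t(u)$ for all $t\ge\ell$}\}.$$
Thus $F=F_1\subseteq F_\ell$. Finally, let $\sigma$ be the permutation of $[d]^k$ which subtracts $1$ from every entry modulo $d$. All orbits of $\sigma$ have size $d$.
\end{nota}

For the rest of this section, probabilities refer to a uniformly random $u\in[d]^k$. A vector $u\in F$ comes from at most $s_1(u)$ vertices, so
\begin{equation}\label{weight}
|V(G)|\le\sum_{u\in F}s_1(u)=d^k\,\EE(s_1\mathbf 1_F).
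\end{equation}

\begin{lemma}\label{orbit} Each orbit of $\sigma$ contains at most $2\ell-1$ elements of $F_\ell$. In particular, $\PP(F_\ell)\le(2\ell-1)/d$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $\sigma^tu$ both lie in $F_\ell$, where $\ell\le t\le d-\ell$. Put $A=A_t(u)$, so that $A_{d-t}(\sigma^tu)=\bar A$. Then there are vertices $v,v'$ with $A_t(r(v))=A$ and $A_{d-t}(r(v'))=\bar A$. Looking at the zero entries, we see that $v\in S_A$ and $v'\in S_{\bar A}$. Hence $a(A)\ge t+1$ and $a(\bar A)\ge d-t+1$, contrary to Lemma \ref{depth}. This leaves at most $2\ell-1$ possible values of $t\in\{0,\ldots,d-1\}$.
\end{proof}

So $\PP(F)\le1/d$. It remains to show that $F$ cannot favour vectors in which $s_1$ is far above its mean $\kappa=k/d$. We use Hoeffding's inequality \cite{Hoeffding}: a binomial random variable with at most $n$ trials exceeds its mean by more than $z>0$ with probability at most $\exp(-2z^2/n)$.

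\begin{lemma}\label{tail} If $k\ge d$ and $\lambda\ge1$, then
$$\PP\bigl(u\in F,\ s_1>\kappa+\lambda\sqrt\kappa\bigr)\le\frac4d\sum_{\ell=1,2,4,\ldots}\ell\, e^{-\lambda\sqrt\ell/98}.$$
\end{lemma}

\begin{proof}
Put $b_\ell=\ell\kappa+\lambda\sqrt\kappa\,\ell^{3/4}$. We always have $s_d=k\le b_d$. So if $u\in F$ and $s_1>b_1$, there is a power of two $\ell<d$ such that, with $\ell'=\min(2\ell,d)$,
\begin{equation}\label{scale}
u\in F_{\ell'},\qquad s_{\ell'}\le b_{\ell'},\qquad s_\ell>b_\ell.
\end{equation}
Fix $\ell$ and condition on the sets $A_t(u)$, $t\ge\ell'$. They decide the first two conditions in \eqref{scale}; assume that both hold. Conditionally, $s_\ell$ is binomial with $s_{\ell'}$ trials and success probability $\ell/\ell'$. Since $\kappa,\lambda\ge1$, the number of trials is at most $b_{2\ell}\le4\lambda\ell\kappa$.

The conditional mean of $s_\ell$ equals $\ell\kappa$ if $\ell'=d$, and otherwise it is at most $b_{2\ell}/2$. In both cases it is below $b_\ell$ by at least
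$$(1-2^{-1/4})\lambda\sqrt\kappa\,\ell^{3/4}\ge\tfrac17\lambda\sqrt\kappa\,\ell^{3/4}.$$
Hence the third condition has conditional probability at most
$$\exp\left(-\frac{2\lambda^2\kappa\,\ell^{3/2}}{49\cdot4\lambda\ell\kappa}\right)=e^{-\lambda\sqrt\ell/98}.$$
By Lemma \ref{orbit}, $\PP(F_{\ell'})\le4\ell/d$. Summing over $\ell$ gives the statement.
\end{proof}

For $k\ge d$ we conclude that
\begin{align*}
\EE(s_1\mathbf 1_F)&\le(\kappa+\sqrt\kappa)\,\PP(F)+\sqrt\kappa\int_1^\infty\PP\bigl(u\in F,\ s_1>\kappa+\lambda\sqrt\kappa\bigr)\,d\lambda\\
&\le\frac{\kappa+C\sqrt\kappa}{d},\qquad\mbox{where }\ C=1+392\sum_{\ell=1,2,4,\ldots}\sqrt\ell\,e^{-\sqrt\ell/98}<\infty.
\end{align*}
Together with \eqref{weight}, this proves the upper bound in Theorem \ref{asym}.

\section{Lower bound}

A single construction gives both lower bounds. We first verify its metric properties, then count its vertices for two choices of the parameters.

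\medskip
\noindent\textbf{Construction}\\
Let $h$ be a positive integer, and let $m=(m_1,\ldots,m_k)$ consist of nonnegative integers with sum $hd+1$. Write $m(A)=\sum_{j\in A}m_j$. Let $R(m)$ be the set of vectors $r\in\{0,\ldots,d\}^k$ which have exactly one zero entry and satisfy
\begin{equation}\label{park}
m(A_t(r))\ge ht+1\qquad\mbox{for all }t\in[d].
\end{equation}
The graph $G(m)$ has vertex set $R(m)$, and two distinct vectors are adjacent if they differ by at most $1$ in every coordinate.

Call $R\subseteq R(m)$ \textit{initial} if it has the following two properties. It contains the $k$ vectors with one entry $0$ and all other entries $1$. With any $r$, it contains all vectors of $R(m)$ whose largest entry is smaller than that of $r$. There are initial sets of every size between $k$ and $|R(m)|$.

\begin{lemma}\label{graph} Let $R$ be initial. The subgraph of $G(m)$ induced by $R$ has diameter at most $d$. The classes $S_j=\{r\in R:\ r_j=0\}$ form a resolving partition of it, in which every vector is its own representation.
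\end{lemma}

\begin{proof}
The classes are nonempty and partition $R$. The $j$th coordinate changes by at most one along an edge, so $\dist(r,S_j)\ge r_j$.

For the reverse inequality, let $r\in S_i$ and $r_j\ge1$. Replace every entry $y$ of $r$ by $\max(1,y-1)$. Then change one entry to $0$, namely the $j$th if $r_j=1$ and the $i$th otherwise. The resulting vector $w$ satisfies $A_t(w)\supseteq A_t(r)$ for all $t\ge1$, so it belongs to $R(m)$. Its largest entry is $1$ or is smaller than that of $r$, so $w\in R$. It is adjacent to $r$, and $w_j=r_j-1$. By induction, $\dist(r,S_j)=r_j$.

Now let $r,r'\in R$. For each $t\in\{0,\ldots,d\}$ there is an index $j_t$ with
\begin{equation}\label{index}
r_{j_t}\le t,\qquad r'_{j_t}\le d-t.
\end{equation}
For $t=0$ and $t=d$, take the position of the zero of $r$ and of $r'$, respectively. For the other values of $t$, the sets $A_t(r)$ and $A_{d-t}(r')$ intersect, because their weights add up to at least $hd+2$. Define vectors $w^0,\ldots,w^d$ by
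$$w^t_j=\begin{cases}0&\mbox{if }j=j_t,\\ \max\{1,\ r_j-t,\ r'_j-(d-t)\}&\mbox{otherwise.}\end{cases}$$
Then $w^0=r$ and $w^d=r'$. The maximum in the second line changes by at most one when $t$ does, and by \eqref{index} it equals $1$ for $j=j_t$ at the times $t-1$ and $t+1$. So consecutive vectors differ by at most $1$ in each coordinate.

It remains to see that $w^t\in R$ for $0<t<d$. Write $y^+=\max(y,0)$. By \eqref{park}, we have $m(\{j:r_j>s\})\le h(d-s)^+$ for every $s\ge1$, and the same holds for $r'$. Let $s\in[d]$. If $w^t_j>s$, then $r_j>s+t$ or $r'_j>s+d-t$. Thus
$$m(\{j:\ w^t_j>s\})\le h(d-s-t)^++h(t-s)^+\le h(d-s),$$
which means that $w^t$ satisfies \eqref{park}. Its largest entry is $1$ or is smaller than the largest entry occurring in $r$ and $r'$. Hence $w^t\in R$, and $\dist(r,r')\le d$.
\end{proof}

\begin{lemma}\label{tiling} If $h=1$ and all $m_j$ are positive, then $|R(m)|=(d+1)^{k-1}$.
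\end{lemma}

\begin{proof}
We use Notation \ref{circle}. By Lemmas \ref{graph} and \ref{disjoint}, the events $E_r$, $r\in R(m)$, are disjoint. In view of \eqref{prob}, it suffices to show that one of them always occurs.

Let $\varphi$ be a left-continuous function on the circle which has slope $-1$ between the points and jumps up by $m_j$ at $x_j$. Such a function exists because the jumps add up to the length of the circle. It attains its minimum at some $x_i$. For $t\in[d]$ and small $\varepsilon>0$,
$$0\le\varphi(x_i+t+\varepsilon)-\varphi(x_i)=m(\{j:\ x_{ij}\le t\})-t-\varepsilon.$$
So the integer $m(\{j:\rho^i_j\le t\})$ is at least $t+1$. As all weights are positive, the case $t=d$ shows that no entry of $\rho^i$ exceeds $d$. Therefore $\rho^i\in R(m)$.
\end{proof}

If $k\le d+1$, then $d+1$ is a sum of $k$ positive integers. Lemmas \ref{graph} and \ref{tiling} then give $N(k,d)=(d+1)^{k-1}$. They also prove the last sentence of Theorem \ref{structure}.

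\begin{proof}[Proof of Corollary \ref{inverse}]
The lower bound follows from the inequality of Theorem \ref{exact}. Put $k=1+\lceil\log_{d+1}n\rceil$. Then $2\le k\le d+1$ and $k-1\le(d+1)^{k-2}<n\le(d+1)^{k-1}$. Choose $m$ as in Lemma \ref{tiling} and apply Lemma \ref{graph} to an initial set of size $n$.
\end{proof}

\begin{lemma}\label{count} Let $k\ge d+1$, $h=\lfloor(k-1)/d\rfloor$ and $M=hd+1$. Put $m_j=1$ for $j\le M$ and $m_j=0$ for $j>M$. Then
$$|R(m)|\ge\Bigl(k+\tfrac19\sqrt{kd}\Bigr)d^{k-2}.$$
\end{lemma}

\begin{proof}
Let $F^*$ be the set of $u\in[d]^k$ satisfying \eqref{park}. The elements of $R(m)$ are obtained by changing an entry $1$ of a vector of $F^*$ to $0$. So for a uniformly random $u\in[d]^k$ we have
\begin{equation}\label{total}
|R(m)|=|F^*|\cdot\EE(s_1\mid F^*).
\end{equation}

First we show that $|F^*|\ge d^{k-1}$. Given $u\in[d]^k$, choose $t\in\{0,\ldots,d-1\}$ minimizing $m(A_t(u))-tM/d$, where $A_0(u)=\emptyset$. This expression vanishes at both $t=0$ and $t=d$. Hence $m(A_s(\sigma^tu))\ge sM/d>hs$ for all $s\in[d]$, that is, $\sigma^tu\in F^*$. Thus $F^*$ meets every orbit of $\sigma$.

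Next we estimate the expectation. The last $k-M$ coordinates are independent of $F^*$, and they contribute $(k-M)/d$. The first $M$ coordinates contribute $M/d+\EE(Z\mid F^*)$, where
$$Z=m(A_1(u))-M/d$$
is a centred binomial variable. On $F^*$ we have $Z\ge h+1-M/d>0$.

The set $F^*$ is closed under lowering entries to $1$ and is symmetric in the first $M$ coordinates. Therefore $\PP(F^*\mid Z=z)$ is a nondecreasing function of $z$. Two nondecreasing functions of one random variable are nonnegatively correlated. Applying this conditionally on $Z>0$, we get
$$\EE(Z\mid F^*)\ge\EE(Z\mid Z>0)\ge\EE Z^+=\tfrac12\EE|Z|.$$

The variance of $Z$ is $\tau^2=\frac Md(1-\frac1d)$. Since $M>d$ and $M\ge k/2$, we have $\tau^2\ge1/2$ and $\tau^2\ge k/(4d)$. The fourth central moment of a binomial variable is at most $3\tau^4+\tau^2$, so $\EE Z^4\le5\tau^4$. By H\"older's inequality,
$$\EE|Z|\ge\frac{(\EE Z^2)^{3/2}}{(\EE Z^4)^{1/2}}\ge\frac{\tau}{\sqrt5}.$$
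Altogether,
$$\EE(s_1\mid F^*)\ge\frac kd+\frac1{4\sqrt5}\sqrt{\frac kd}\ge\frac kd+\frac19\sqrt{\frac kd},$$
and \eqref{total} gives the statement.
\end{proof}

Lemmas \ref{graph} and \ref{count} complete the proof of Theorem \ref{asym}.

\section{The case of equality}

We show that the depth function of a graph attaining the bound $(d+1)^{k-1}$ is additive. The tool is the lemma of Knaster, Kuratowski and Mazurkiewicz, stated for the simplex
$$\Sigma=\{g\in\mathbb R^k:\ g_1,\ldots,g_k\ge0,\ g_1+\cdots+g_k=d+1\}.$$

\begin{lemma}\cite{KKM}\label{kkm} Let $K_1,\ldots,K_k$ be closed subsets of $\Sigma$. If for every $g\in\Sigma$ there is an index $j$ with $g_j>0$ and $g\in K_j$, then the $k$ sets have a common point.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $m_j=a(\{j\})$. These are positive integers. We claim that
\begin{equation}\label{additive}
m([k])=d+1,\qquad a(A)=m(A)\quad\mbox{for all }\emptyset\ne A\subsetneq[k].
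\end{equation}
Fix $A$. After renumbering the classes, we may assume that $A=\{1,\ldots,|A|\}$. We read indices modulo $k$ and call the sets $\{i,i+1,\ldots,i+s-1\}$, $1\le s\le k-1$, the \textit{intervals} starting at $i$. Writing $g(I)=\sum_{j\in I}g_j$, define the closed sets
$$P_i=\{g\in\Sigma:\ g(I)\le a(I)\mbox{ for every interval $I$ starting at $i$}\}.$$

By \eqref{prob} and Lemma \ref{disjoint}, one of the events $E_{r(v)}$ occurs almost surely. Condition on the points $x_1,\ldots,x_k$ lying on the circle in this cyclic order, and let $g_j=x_{j,j+1}$. Then $g$ is uniformly distributed on $\Sigma$. If $E_{r(v)}$ occurs and $v\in S_i$, then every interval $I=\{i,\ldots,i+s-1\}$ satisfies
$$g(I)=x_{i,i+s}\le\lceil x_{i,i+s}\rceil=\min_{j\in\bar I}r_j(v)\le a(I).$$
So the sets $P_i$ cover almost all of $\Sigma$. As they are closed, they cover $\Sigma$.

If $g\in P_i$, then the interval $I=[k]\setminus\{i-1\}$ gives $g_{i-1}\ge d+1-a(I)\ge1$. Thus Lemma \ref{kkm} applies to $K_j=P_{j+1}$. It yields a point $g^*\in\Sigma$ with $g^*(I)\le a(I)$ for all intervals $I$. The complement of an interval is an interval, so Lemma \ref{depth} gives
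$$d+1=g^*(I)+g^*(\bar I)\le a(I)+a(\bar I)\le d+1.$$
Hence $g^*(I)=a(I)$ for every interval. The one-element intervals show that $g^*=m$, and \eqref{additive} follows.

Now take a vertex $v$ and $t\in[d]$, and let $A=A_t(r(v))$. Then $v\in S_A$. If $A=[k]$, we have $m(A)=d+1\ge t+1$. Otherwise
$$m(A)=a(A)\ge\dist(v,S_{\bar A})\ge t+1.$$
So every representation lies in the set $R(m)$ with $h=1$. By Lemma \ref{tiling}, this set has exactly $|V(G)|$ elements, so all of them are representations.
\end{proof}

Since $k$ positive integers can add up to $d+1$ only if $k\le d+1$, this also completes the proof of Theorem \ref{exact}. Note that adjacent vertices have representations differing by at most one in each coordinate. Thus every graph attaining the bound is isomorphic to a spanning subgraph of one of the graphs $G(m)$.

\section{Further related problems and remarks}

Inequality \eqref{weight} and the case $\ell=1$ of Lemma \ref{orbit} give the explicit bound
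$$N(k,d)\le d^{k-1}L(k,d),$$
where $L(k,d)$ is the expected maximum load when $k$ balls are thrown independently and uniformly into $d$ bins. For $d=2$ and $k\ge3$, the graph of Lemma \ref{count} attains this bound, which recovers Theorem \ref{two}. For larger $d$, the most symmetric case of our construction is a natural candidate.

\begin{problem} Let $k\equiv1\pmod d$. Is $N(k,d)$ the order of $G(1,\ldots,1)$?
\end{problem}

The answer is affirmative for $k=d+1$ and for $d=2$. When $k/d$ tends to a finite limit larger than $1$, our bounds are a constant factor apart.

\begin{problem} Let $k,d\to\infty$ with $k/d\to\alpha\in(1,\infty)$. Does $N(k,d)/d^{k-1}$ converge, and if so, to what limit?
\end{problem}

Finally, we return to diameter three, where Theorem \ref{asym} gives $N(k,3)=(1+o(1))k3^{k-2}$. By the lower bound of \cite{BN}, the incidence graph of a projective plane with partition dimension $k$ has at most $2^{(1+o(1))k}$ vertices. These graphs are therefore exponentially far from extremal. The reason is that in a bipartite graph of diameter three, the vertices of one side outside a given class all lie at one of two distances from that class.

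\begin{problem} Determine the maximum order of a bipartite graph of partition dimension $k$ and diameter $d$.
\end{problem}

\end{document}
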